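\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Km}{K_{\min}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{Sphere theorems for submanifolds with sectional curvature pinched by the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vlachos proved that a compact oriented submanifold of dimension $n\geq5$ in a space form of curvature $c\geq0$ is a topological sphere if its sectional curvature is at least $\frac12(c+\frac n4H^2)$, where $H$ is the mean curvature. We lower this bound for every $n\geq5$ and remove the orientability assumption. For $n\geq9$, the bound $\frac{n-3}{n+3}c+\frac{n^2}{(n+3)^2}H^2$ suffices. In dimension six we obtain an optimal result: under the bound $\frac38(c+H^2)$, an oriented submanifold is a rational homology sphere or the standard $\CP^3$. Finally, we prove a sphere theorem whose constants do not depend on the dimension and in which only the average of $H^2$ needs to be controlled.
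\end{abstract}
\blfootnote{2020 \textit{Mathematics Subject Classification}: 53C20, 53C40, 53C42.}
\blfootnote{\textit{Key words}: Compact submanifolds, sectional and mean curvature, stable currents, Bochner--Weitzenb\"ock operator, geodesic flow.}

\section{Introduction}

The subject of this paper is the topology of compact submanifolds of space forms whose sectional curvature is large compared with their mean curvature. For minimal submanifolds of the unit sphere, Itoh \cite{It} showed that sectional curvature greater than $\frac{n}{2(n+1)}$ forces the submanifold to be totally geodesic. The Veronese embedding of $\R P^n$ attains this value. Much less is known when nothing is assumed about the mean curvature vector field.

Let $f\colon M^n\to\Q_c^{n+m}$ be an isometric immersion into the simply connected space form of curvature $c\geq0$. All manifolds are connected. We write $\a$ for the second fundamental form, $\mathcal H=\frac1n\tr\a$ for the mean curvature vector field, and $H=\|\mathcal H\|$. We denote by $\Km(x)$ the least sectional curvature at $x$ and by $\rho$ the normalized scalar curvature. The Gauss equation gives $\Km\leq\rho\leq c+H^2$.

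Let $M^n$ be compact and oriented. Gu and Xu \cite{GX2} proved that, for $n\neq3,5$, it is diffeomorphic to a sphere if
\begin{equation}\label{GX}
\Km>\frac{n-2}{n+2}\,c+\frac{n^2}{8(n+2)}H^2 .
\end{equation}
Vlachos \cite{V} proved that, for $n\geq5$, it is homeomorphic to a sphere if
\begin{equation}\label{Vl}
\Km\geq\frac c2+\frac n8H^2 .
\end{equation}
For $n=4$ he showed that the optimal bound $\Km\geq\frac13(c+H^2)$ leaves only $\Sf^4$ and the standard $\CP^2$. In Euclidean space, however, no compact submanifold of dimension $n\geq10$ satisfies \eqref{GX} or \eqref{Vl}, not even the round sphere.

Our aim is to weaken \eqref{Vl}. For $n\geq5$ we set
$$
b(n,H,c)=\min_{6\leq t<n+3}\left\{\Big(1-\frac3t\Big)c+\frac{n^2H^2}{4t(n+3-t)}\right\}.
$$

\begin{theorem}\label{thm1}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq5$, $c\geq0$, be an isometric immersion of a compact manifold. If
\begin{equation}\label{*}
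\Km\geq b(n,H,c)\tag{$\ast$}
\end{equation}
at every point, then $M^n$ is homeomorphic to $\Sf^n$. In particular, this is the case if
$$
\Km\geq\frac c2+\frac{n^2}{24(n-3)}H^2,
$$
or if $n\geq9$ and
$$
\Km\geq\frac{n-3}{n+3}\,c+\frac{n^2}{(n+3)^2}H^2 .
$$
\end{theorem}

The two special cases correspond to $t=6$ and $t=(n+3)/2$. The first shows that $b$ is strictly smaller than the bound in \eqref{Vl} wherever $H\neq0$. The second shows that, in Euclidean space, the coefficient $n/8$ can be replaced by a number less than one. For $n\geq6$, the choice $t=\frac34(n+2)$ shows that \eqref{*} is also weaker than \eqref{GX}, although our conclusion is only topological.

There are also intrinsic results. Ge \cite{Ge} proved that a compact manifold with $\Km>\frac{n^2-n}{n^2-n+12}\rho$ is diffeomorphic to a spherical space form. Li, Matinpour and Petersen \cite{LMP} proved that the real cohomology vanishes in degrees $1,\dots,n-1$ if $\Km>\frac{n-1}{n+2}\rho$. Replacing $\rho$ by $c+H^2$ in either condition gives a stronger assumption than \eqref{*}.

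For $n=6$, condition \eqref{*} reads $\Km\geq\frac12(c+H^2)$. For rational homology we can go down to the optimal constant, which gives a six-dimensional counterpart of the four-dimensional theorem in \cite{V}.

\begin{theorem}\label{thm2}
Let $f\colon M^6\to\Q_c^{6+m}$, $c\geq0$, be an isometric immersion of a compact oriented manifold such that
\begin{equation}\label{six}
\Km\geq\frac38(c+H^2)
\end{equation}
at every point. Then one of the following holds:
\vspace{1ex}

\noindent $(i)$ $M^6$ is a rational homology sphere.
\vspace{1ex}

\noindent $(ii)$ Equality holds in \eqref{six} everywhere and $M^6$ is isometric to $\CP^3$ with constant holomorphic curvature $\frac{3}{2r^2}$, where $r^{-2}=c+H^2$. Moreover, $f$ is the standard embedding of $\CP^3$ into $\Sf^{14}(r)$ followed by an umbilical inclusion.
\end{theorem}

The coefficient of $H^2$ in the last condition of Theorem \ref{thm1} tends to one as $n\to\infty$. In our third result the constants do not depend on the dimension.

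\begin{theorem}\label{thm3}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq2$, $c\geq0$, be an isometric immersion of a compact manifold. Then $M^n$ is homeomorphic to $\Sf^n$ under either of the following assumptions:
\vspace{1ex}

\noindent $(i)$ $\displaystyle\min_M\Km\geq\frac56\cdot\frac1{\vol(M)}\int_M(c+H^2)$.
\vspace{1ex}

\noindent $(ii)$ $c>0$ and $\Km\geq\frac34(c+2H^2)$ at every point.
\end{theorem}

As in \cite{V}, the proof of Theorem \ref{thm1} starts from the method of Lawson and Simons \cite{LS}. We use it only in degrees between $3$ and $n-3$, where it can afford a weaker hypothesis, and we exclude the case of equality by a fourth variation of mass. The second Betti number is handled by the Bochner technique, and the torsion of $H_2$ by Poincar\'e duality. Theorem \ref{thm2} follows from finer estimates for the Bochner--Weitzenb\"ock operator. For Theorem \ref{thm3} we bound the diameter from below by means of the geodesic flow and apply the theorem of Grove and Shiohama \cite{GS}.

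The Veronese embedding of $\R P^n$ satisfies $\Km=\frac{n}{2(n+1)}(c+H^2)$. A conjecture of Gu and Xu \cite{GX1} on the mean curvature flow would imply that the pointwise inequality $\Km>\frac n{2(n+1)}(c+H^2)$ already forces a sphere. We neither prove nor disprove this, and we do not claim that the constants in Theorems \ref{thm1} and \ref{thm3} are optimal. Examples, including one that marks the limit of our pointwise method, are given at the end of the paper.

\section{The intermediate degrees}

We first fix notation. Let $F\colon M^n\to\R^N$ be $f$ itself if $c=0$, and $f$ followed by the inclusion of the sphere $\Q_c^{n+m}$ into $\R^{n+m+1}$ if $c>0$. At a point $x$ we write $\kappa=\Km(x)$ and $h=n\mathcal H(x)$. For an orthonormal basis $\{e_a\}$ of $T_xM$ we put $\a_{ab}=\a(e_a,e_b)$, $K_{ab}=K(e_a\wedge e_b)$ and
$$
\gamma_{ab}=\<\a_{aa},\a_{bb}\>+c-\kappa .
$$
By the Gauss equation,
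\begin{equation}\label{gamma}
\gamma_{ab}=K_{ab}-\kappa+\|\a_{ab}\|^2\geq0\quad\text{for } a\neq b .
\end{equation}

Each of \eqref{*} and \eqref{six} implies $\Km\geq\delta(c+H^2)$ for some constant $\delta>0$. We will use two consequences. First, $\Km\geq0$, and at a zero of $\Km$ we have $c=H=0$, hence $\a=0$ because $\|\a\|^2=-n(n-1)\rho\leq0$ there. Second, $\Km>0$ somewhere, since Euclidean space has no compact minimal submanifolds.

For a $p$-plane $P=\operatorname{span}\{e_1,\dots,e_p\}$ let $\tr_P\a=\sum_{i\leq p}\a_{ii}$ and
$$
\theta(P)=\sum_{i\leq p<j}\big(2\|\a_{ij}\|^2-\<\a_{ii},\a_{jj}\>-c\big).
$$
Lawson and Simons \cite{LS} for $c>0$, and Xin \cite{X} for $c=0$, proved that $H_p(M;\Z)=0$ if $\theta<0$. Elworthy and Rosenberg \cite{ER} used stochastic flows to show that $\theta\leq0$ suffices, provided the inequality is strict for all planes at one point. The next result needs no strictness. Its proof uses a random walk in place of their stochastic flow.

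\begin{theorem}\label{ls}
Let $f\colon M^n\to\Q_c^{n+m}$, $c\geq0$, be an isometric immersion of a compact manifold, and let $1\leq p\leq n-1$. Assume that at each point $x$ there are a number $s>0$ and a normal vector $\zeta$ such that
\begin{equation}\label{**}
\theta(P)\leq-s\|\tr_P\a-\zeta\|^2\quad\text{for all $p$-planes } P\subset T_xM.\tag{$**$}
\end{equation}
Let $T$ be an integral $p$-cycle of least mass in its homology class. Then $\|T\|$-almost every tangent plane $P$ of $T$ satisfies $\theta(P)=0$ and $\a(P,P^\perp)=0$.
\end{theorem}

\begin{proof}
For $v\in\R^N$ let $\phi^v_\tau$ be the flow of the gradient of $\<F,v\>$. For a smooth function $\psi$ on the bundle of nonzero decomposable $p$-vectors, set
$$
D_v\psi(\xi)=\frac{d}{d\tau}\Big|_{\tau=0}\psi(\phi^v_{\tau*}\xi),\qquad L=\sum_{k=1}^ND_{v_k}^2,\qquad L'=\sum_{k=1}^ND_{v_k}^4,
$$
where $\{v_k\}$ is an orthonormal basis of $\R^N$. Since $D_v$ is linear in $v$, the operator $L$ does not depend on the basis. Let $w(\xi)=\|\xi\|$, and put $\theta(\xi)=\|\xi\|\,\theta(P)$ when $\xi$ spans $P$. The trace formula of \cite{LS,X}, applied to $F$, states that $Lw=\theta$.

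We abbreviate $\int\psi(\vec T)\,d\|T\|$ to $\int\psi$, and define
$$
S_\epsilon\psi(\xi)=\frac1{2N}\sum_{k=1}^N\big(\psi(\phi^{v_k}_{\epsilon*}\xi)+\psi(\phi^{v_k}_{-\epsilon*}\xi)\big).
$$
For every integer $j\geq1$, the number $\int S_\epsilon^jw$ is an average of masses of cycles homologous to $T$. Taylor's formula therefore gives, for fixed $j$ and $\epsilon\to0$,
$$
0\leq\int(S^j_\epsilon w-w)=\frac{j\epsilon^2}{2N}\int\theta+\epsilon^4\Big(\frac{j(j-1)}{8N^2}\int L\theta+\frac{j}{24N}\int L'w\Big)+O(\epsilon^6).
$$
Since $\theta\leq0$, it follows that $\theta(\vec T)=0$ almost everywhere. The coefficient of $\epsilon^4$ is then nonnegative for every $j$, and letting $j\to\infty$ yields $\int L\theta\geq0$. On the other hand, every zero of $\theta$ is a maximum, so there $D_v^2\theta\leq0$ for all $v$. Hence almost every tangent $p$-vector $\xi$ of $T$ satisfies
$$
\theta(\xi)=0\quad\text{and}\quad D_v^2\theta(\xi)=0\ \text{ for all } v\in\R^N .
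$$

Fix such a $\xi$, spanning $P\subset T_xM$. Let $v$ be a normal vector of $f$ at $x$, with shape operator $A_v$. The flow $\phi^v_\tau$ fixes $x$, and its differential at $x$ is $e^{\tau A_v}$. Put $P_\tau=e^{\tau A_v}P$. As $\theta(P_\tau)=O(\tau^3)$, inequality \eqref{**} shows that $\tr_{P_\tau}\a-\zeta=o(\tau)$. Consequently,
$$
0=\frac d{d\tau}\Big|_{\tau=0}\<\tr_{P_\tau}\a,v\>=2\sum_{i\leq p<j}\<\a_{ij},v\>^2 .
$$
Since $v$ is arbitrary, $\a(P,P^\perp)=0$.
\end{proof}

We now derive \eqref{**} from \eqref{*}. We work with weighted traces of $\a$, because these are also needed in degree two.

\begin{lemma}\label{trace}
Let $w_1,\dots,w_n\in[0,1]$ have sum $q\geq2$, and let $Y=\sum_aw_a\a_{aa}$. Then $\|Y\|^2\geq q^2(\kappa-c)$.
\end{lemma}

\begin{proof}
We may assume that $k=\kappa-c>0$. By \eqref{gamma}, we have $\<\a_{aa},\a_{bb}\>\geq k$ for $a\neq b$. If also $\|\a_{aa}\|^2\geq k$ for all $a$, the claim follows by expanding $\|Y\|^2$. Otherwise, say $\|\a_{11}\|=y\sqrt k$ with $0<y<1$. Since $q-w_1\geq w_1$, we obtain
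\[
\|Y\|\geq\frac{\<Y,\a_{11}\>}{\|\a_{11}\|}\geq\sqrt k\Big(w_1y+\frac{q-w_1}y\Big)\geq q\sqrt k .\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
Assume that $n\geq5$ and that \eqref{*} holds at $x$. Let $p=3$ or $3\leq p\leq n/2$, and put $q=n-p$. Then there is $s\in(0,1]$ such that, for every orthonormal basis of $T_xM$ and all weights $w_a\in[0,1]$ with sum $q$, the vector $Y=\sum_aw_a\a_{aa}$ satisfies
$$
\<h-Y,Y\>\leq pq(2\kappa-c)-s\Big\|Y-\frac h{2s}\Big\|^2 .
$$
\end{proposition}

\begin{proof}
Let $t$ realize the minimum that defines $b$, and set $t'=\max\{t,2p\}<n+p$. We claim that
\begin{equation}\label{tp}
\kappa\geq\Big(1-\frac p{t'}\Big)c+\frac{\|h\|^2}{4t'(n+p-t')} .
\end{equation}
If $t'=t$, this follows from \eqref{*} and $p\geq3$. If $t'=2p>t$, then $3\leq t/2<p\leq n/2$. In this case $1-p/t'=\frac12\leq1-3/t$ and
$$
t'(n+p-t')=2p(n-p)\geq t(n-t/2)\geq t(n+3-t),
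$$
so \eqref{tp} holds again.

Set $s=(n+p-t')/q\in(0,1]$. Then $(1-s)q=t'-2p$, and \eqref{tp} becomes $\|h\|^2/4s\leq q(t'\kappa-(t'-p)c)$. By Lemma \ref{trace},
\begin{align*}
\<h-Y,Y\>+s\Big\|Y-\frac h{2s}\Big\|^2&=\frac{\|h\|^2}{4s}-(1-s)\|Y\|^2\\
&\leq q\big(t'\kappa-(t'-p)c-(t'-2p)(\kappa-c)\big)\\
&=pq(2\kappa-c).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{hom}
Under the assumptions of Theorem \ref{thm1}, we have $H_p(M;\Z)=0$ for $p=3$, for $p=n-3$, and for all $p$ between them.
\end{proposition}

\begin{proof}
Let $P$ be a $p$-plane and $Y=\tr_{P^\perp}\a$. The Gauss equation gives
$$
\theta(P)=\<h-Y,Y\>+\sum_{i\leq p<j}(c-2K_{ij})\leq\<h-Y,Y\>-p(n-p)(2\kappa-c).
$$
Proposition \ref{key} thus yields \eqref{**} if $p=3$ or $3\leq p\leq n/2$. Since $\theta(P)=\theta(P^\perp)$, it also yields \eqref{**} in the complementary degrees.

Suppose that $H_p(M;\Z)\neq0$. By \cite{FF}, a nonzero class contains an integral cycle $T\neq0$ of least mass. By Theorem \ref{ls} and the Gauss equation, almost every tangent plane $P$ of $T$ satisfies
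$$
0=\theta(P)=-\sum_{i\leq p<j}K_{ij}.
$$
Hence $\Km=0$ at $\|T\|$-almost every point, so $c=0$ and $\a=0$ at these points. The first variation of the mass of $T$ along the gradient of $\frac12\|f\|^2$ is then
$$
\int\big(p+\<\tr_P\a,f\>\big)\,d\|T\|=p\,\|T\|(M)>0 ,
$$
which contradicts the minimality of $T$.
\end{proof}

\section{Background}

\subsection{The Bochner--Weitzenb\"ock operator}

On $p$-forms, the Hodge Laplacian equals $\nabla^*\nabla+\B^{[p]}$, where $\B^{[p]}$ is a self-adjoint endomorphism that commutes with the Hodge star. If $M$ is compact and $\B^{[p]}\geq0$, then every harmonic $p$-form $\omega$ is parallel and satisfies $\<\B^{[p]}\omega,\omega\>=0$. If in addition $\B^{[p]}>0$ at some point, the Betti number $\beta_p(M)$ vanishes.

We identify forms with multivectors and write $e_I$ for the wedge product of the $e_a$ with $a\in I$. Two kinds of matrix entries will be needed (see, for instance, \cite{LMP}). First,
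$$
\<\B^{[p]}e_I,e_I\>=\sum_{a\in I,\,b\notin I}K_{ab}.
$$
Second, if $I\setminus I'=\{a,b\}$ and $I'\setminus I=\{a',b'\}$, then
$$
\<\B^{[p]}e_I,e_{I'}\>=\pm2\<R(e_a,e_b)e_{a'},e_{b'}\>.
$$

\subsection{Components of the curvature tensor}

For sets of indices $I,J$, let $G_{IJ}=\sum_{a\in I,b\in J}\gamma_{ab}$. For disjoint pairs $I=\{a,b\}$ and $J=\{a',b'\}$, let
$$
k_I=K_{ab}-\kappa,\qquad D_{IJ}=\sum_{i\in I,j\in J}(K_{ij}-\kappa),\qquad R_{IJ}=|\<R(e_a,e_b)e_{a'},e_{b'}\>|.
$$
The following estimates are essentially known; compare \cite{GX2,V}.

\begin{lemma}\label{four}
For disjoint pairs $I=\{a,b\}$ and $J$ the following hold:
\vspace{1ex}

\noindent $(i)$ $G_{II}=4k_I+4\|\a_{ab}\|^2+\|\a_{aa}-\a_{bb}\|^2\geq4k_I\geq0$.
\vspace{1ex}

\noindent $(ii)$ $2R_{IJ}\leq G_{IJ}-D_{IJ}$.
\vspace{1ex}

\noindent $(iii)$ $6R_{IJ}\leq D_{IJ}+4\sqrt{k_Ik_J}$.
\vspace{1ex}

\noindent $(iv)$ $16R_{IJ}\leq G_{I\cup J,\,I\cup J}$.
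\end{lemma}

\begin{proof}
Part $(i)$ follows from \eqref{gamma}. The Gauss equation gives $2R_{IJ}\leq\sum_{i\in I,j\in J}\|\a_{ij}\|^2$, and by \eqref{gamma} this is $(ii)$. Part $(iii)$ is the generalized Berger inequality of Ni and Wilking \cite{NW}, in the form of \cite[Lemma 3.1]{Ge}. It says that an algebraic curvature tensor $E$ with nonnegative sectional curvatures $E_{ij}$ satisfies
$$
6|E_{1234}|\leq E_{13}+E_{14}+E_{23}+E_{24}+4\sqrt{E_{12}E_{34}} .
$$
We apply it to $R$ minus the tensor of constant curvature $\kappa$. Finally, $(i)$ and $(iii)$ give $12R_{IJ}\leq2D_{IJ}+G_{II}+G_{JJ}$, and adding twice $(ii)$ proves $(iv)$.
\end{proof}

Let $I_i=\{2i-1,2i\}$ for $1\leq i\leq[n/2]$. We write $G_{ij}$, $D_{ij}$, $R_{ij}$ and $k_i$ for the quantities attached to these pairs, and for $i\neq j$ we put
$$
\sigma_{ij}=\min\Big\{G_{ij},\ \tfrac13\sqrt{G_{ii}G_{jj}}\Big\}\geq0 .
$$
By Lemma \ref{four}, we have $2R_{ij}\leq D_{ij}+\sigma_{ij}$. In a suitable orthonormal basis, a unit 2-form is $\omega=\sum_i\lambda_ie_{I_i}$ with $\lambda_i\geq0$ and $\sum_i\lambda_i^2=1$. Since $2\lambda_i\lambda_j\leq\lambda_i^2+\lambda_j^2$, we obtain
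\begin{align}\label{B2}
\<\B^{[2]}\omega,\omega\>&\geq2(n-2)\kappa+\sum_{i\neq j}\lambda_i\lambda_j(D_{ij}-2R_{ij})\nonumber\\
&\geq2(n-2)\kappa-\sum_{i\neq j}\lambda_i\lambda_j\sigma_{ij}.
\end{align}
Here and below, sums over $i\neq j$ run over ordered pairs.

\section{Proof of Theorem \ref{thm1}}

The following estimate replaces the Lawson--Simons inequality in degree two, which is not available under \eqref{*}.

\begin{proposition}\label{two}
If $n\geq5$ and \eqref{*} holds at $x$, then $\B^{[2]}\geq2\Km(x)$ at $x$.
\end{proposition}

\begin{proof}
By \eqref{B2}, it suffices to show that $Q=\sum_{i\neq j}\lambda_i\lambda_j\sigma_{ij}$ is at most $2(n-3)\kappa$. We may assume that $\lambda_1$ is the largest of the $\lambda_i$, and that $\lambda_1<1$, since otherwise $Q=0$.

If $\lambda_1^2\leq\frac12$, put $\mu_i=\lambda_i^2$. Otherwise, put $\mu_1=\frac12$ and $\mu_j=\lambda_j^2/(2-2\lambda_1^2)$ for $j\geq2$. In both cases
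$$
0\leq\mu_i\leq\tfrac12,\qquad\sum_i\mu_i=1,\qquad\lambda_i\lambda_j\leq\sqrt{\mu_i\mu_j}\leq\tfrac12(\mu_i+\mu_j)\ \text{ for } i\neq j .
$$
Using $\sigma_{ij}\leq G_{ij}$ and $\sigma_{ij}\leq\frac16(G_{ii}+G_{jj})$, we get
$$
\lambda_i\lambda_j\sigma_{ij}\leq\Big(\frac{\mu_i+\mu_j}2-\frac32\mu_i\mu_j\Big)G_{ij}+\frac14\mu_i\mu_j(G_{ii}+G_{jj}),
$$
because the first coefficient is nonnegative. We sum over $i\neq j$ and use $\frac12(1-\mu_i)\leq1-\frac32\mu_i$. This gives
\begin{align*}
Q&\leq\sum_{i\neq j}\mu_i\big(1-\tfrac32\mu_j\big)G_{ij}+\frac12\sum_i\mu_i(1-\mu_i)G_{ii}\\
&\leq\sum_{i,j}\mu_i\big(1-\tfrac32\mu_j\big)G_{ij}.
\end{align*}

Now let $w_a=1-\frac32\mu_i$ for $a\in I_i$, and let $w_n=1$ if $n$ is odd. These weights lie in $[0,1]$ and have sum $n-3$. For odd $n$, the terms $(1-w_a)w_n\gamma_{an}$ are nonnegative by \eqref{gamma}. With $Y=\sum_aw_a\a_{aa}$, Proposition \ref{key} for $p=3$ therefore yields
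\[
\frac32Q\leq\sum_{a,b}(1-w_a)w_b\gamma_{ab}=\<h-Y,Y\>+3(n-3)(c-\kappa)\leq3(n-3)\kappa .\qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}.}
The sectional curvature of $M^n$ is nonnegative, and positive at some point. By the Cheeger--Gromoll theorem \cite{CG}, the universal cover $\tilde M^n$ is compact. Thus Propositions \ref{hom} and \ref{two} apply to every cover of $M^n$.

All homology below is integral. We have $H_1(\tilde M)=0$, hence $H_{n-1}(\tilde M)=0$ by duality. Proposition \ref{two} gives $\beta_2(\tilde M)=0$. So $H_2(\tilde M)$ is finite, and $H_{n-2}(\tilde M)\cong H^2(\tilde M)=0$. Moreover,
$$
H_2(\tilde M)\cong\operatorname{Ext}(H_2(\tilde M),\Z)\subset H^3(\tilde M)\cong H_{n-3}(\tilde M)=0
$$
by Proposition \ref{hom}, which also covers the remaining degrees. Hence $\tilde M^n$ is a homotopy sphere, and it is homeomorphic to $\Sf^n$ by Smale's theorem \cite{Sm}.

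If $\pi_1(M)$ were nontrivial, it would contain a subgroup $\Gamma$ of prime order. Since $\tilde M^n$ is $(n-1)$-connected and $n\geq5$, we would have
$$
H_3(\tilde M/\Gamma)\cong H_3(\Gamma;\Z)\cong\Gamma\neq0,
$$
contrary to Proposition \ref{hom}. Therefore $M^n=\tilde M^n$.\qed

\section{Proof of Theorem \ref{thm2}}

In this section $n=6$. For every orthonormal basis, \eqref{six} gives
\begin{equation}\label{sum}
\sum_{i,j=1}^3G_{ij}=36(c+H^2-\kappa)\leq60\kappa .
\end{equation}

\begin{proposition}\label{three}
If \eqref{six} holds at $x$, then $\B^{[3]}\geq\frac32\Km(x)$ at $x$.
\end{proposition}

\begin{proof}
We first reduce a unit 3-form $\varphi$ to a normal form (compare \cite{DH}). On 3-forms, the maps $\cos\tau+\sin\tau\,{*}$ are isometries that commute with $\B^{[3]}$. Applying one of them, we may assume that $\<\varphi,e_{135}\>$ is maximal among all such transforms of $\varphi$ and all orthonormal bases. Then $\varphi$ has no component along $e_{246}$, and none along any $e_I$ for which $I$ shares exactly two indices with $\{1,3,5\}$. The nine components for which $I$ shares one index with $\{1,3,5\}$ form a $3\times3$ matrix. We diagonalize it by rotating $\{e_1,e_3,e_5\}$ and $\{e_2,e_4,e_6\}$ separately. Thus
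$$
\varphi=\pm\mu_1e_{135}\pm\mu_2e_{146}\pm\mu_3e_{236}\pm\mu_4e_{245},\qquad\mu_k\geq0,\quad\sum_k\mu_k^2=1 .
$$

Sorting the terms according to the three sets $I_i\cup I_j$, we find
$$
\<\B^{[3]}\varphi,\varphi\>\geq9\kappa+C_{12}+C_{13}+C_{23},
$$
where
$$
C_{23}=(\mu_3^2+\mu_4^2)U+(\mu_1^2+\mu_2^2)U'+\tfrac12Z-4\mu_1\mu_2W-4\mu_3\mu_4W'
$$
with
\begin{gather*}
U=K_{35}+K_{46}-2\kappa,\quad U'=K_{36}+K_{45}-2\kappa,\quad Z=K_{34}+K_{56}-2\kappa,\\
W=R_{\{3,5\}\{4,6\}},\qquad W'=R_{\{3,6\}\{4,5\}} .
\end{gather*}
The terms $C_{13}$ and $C_{12}$ have the same form, with the partition $12|34$ of the indices of the $\mu_k$ replaced by $13|24$ and $14|23$, respectively.

By Lemma \ref{four}$(iii)$, we have $6W\leq2U+U'+Z$ and $6W'\leq U+2U'+Z$. Hence $2W+2W'\leq U+U'+\frac23Z$. By symmetry, assume that $y=\mu_3^2+\mu_4^2\leq\frac12$, and put
$$
d_{23}=\max\{2\mu_1\mu_2-\mu_3^2-\mu_4^2,\,0\}\leq1 .
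$$
Then $2\mu_3\mu_4\leq y$ and $2\mu_1\mu_2\leq y+d_{23}$. Using Lemma \ref{four}$(iv)$, we obtain
\begin{align*}
C_{23}&\geq yU+(1-y)U'+\tfrac12Z-y\big(U+U'+\tfrac23Z\big)-2d_{23}W\\
&\geq-\tfrac18d_{23}(G_{22}+G_{33}+2G_{23}).
\end{align*}
The same estimate holds for $C_{12}$ and $C_{13}$, with numbers $d_{12}$ and $d_{13}$ defined in the same way.

The sum of any two of the $d_{ij}$ is at most one. Indeed, if both are positive, then after relabeling their sum is at most
$$
2\mu_1(\mu_2+\mu_3)-\mu_2^2-\mu_3^2\leq\mu_1^2+\mu_2^2+\mu_3^2\leq1 .
$$
As all the $G_{ij}$ are nonnegative, \eqref{sum} gives
\[
\<\B^{[3]}\varphi,\varphi\>\geq9\kappa-\frac18\sum_{i,j}G_{ij}\geq\frac32\kappa .\qedhere
\]
\end{proof}

In degree two we need an elementary inequality. We write $y_+=\max\{y,0\}$.

\begin{lemma}\label{elem}
Let $\lambda_i,z_i\geq0$, $1\leq i\leq3$, with $\sum_i\lambda_i^2=1$. Then
$$
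\sum_{i\neq j}\Big(\lambda_i\lambda_j-\frac2{15}\Big)_+z_iz_j\leq\frac25\sum_iz_i^2 .
$$
If equality holds and some $z_i$ is nonzero, then $\lambda_1=\lambda_2=\lambda_3$ and $z_1=z_2=z_3$.
\end{lemma}

\begin{proof}
Suppose first that one of the products, say $\lambda_2\lambda_3$, is at most $\frac2{15}$. Since $\lambda_1\lambda_j\leq\frac12$, we have $(\lambda_1\lambda_j-\frac2{15})_+\leq\frac{11}{15}\lambda_1\lambda_j$. The left-hand side is then at most
$$
\frac{11}{15}\lambda_1\sqrt{1-\lambda_1^2}\,\sum_iz_i^2\leq\frac{11}{30}\sum_iz_i^2,
$$
and $\frac{11}{30}<\frac25$.

Now suppose that all three products exceed $\frac2{15}$. Then $\lambda_i^2\geq\sum_{j\neq i}\lambda_i^2\lambda_j^2>\frac8{225}$, so $u_i=\sqrt3\lambda_i$ satisfies $u_i^2>\frac1{10}$. The claim is equivalent to
\begin{equation}\label{cs}
\Big(\sum_iu_iz_i\Big)^2\leq\sum_i\Big(u_i^2+\frac45\Big)z_i^2+\frac25\Big(\sum_iz_i\Big)^2 .
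\end{equation}
We have $\sum_iu_iz_i\leq\sum_i(u_i-\frac25)_+z_i+\frac25\sum_iz_i$. By the Cauchy--Schwarz inequality, \eqref{cs} will follow from
$$
\sum_i\frac{(u_i-2/5)_+^2}{u_i^2+4/5}\leq\frac35 .
$$
Since $\sum_iu_i^2=3$, it is enough to bound each term by $(10u_i^2-1)/45$. This is clear for $u_i\leq\frac25$. For $u\geq\frac25$ it follows from
$$
(10u^2-1)\big(u^2+\tfrac45\big)-45\big(u-\tfrac25\big)^2=(u-1)^2(10u^2+20u-8)\geq0 .
$$
Equality forces $u_1=u_2=u_3=1$, and then \eqref{cs} is an equality only if the $z_i$ are equal.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm2}.}
Since $\Km$ is nonnegative and positive somewhere, we have $\beta_1(M)=0$, and Proposition \ref{three} gives $\beta_3(M)=0$. If $\beta_2(M)=0$, then $(i)$ holds by Poincar\'e duality. Assume from now on that $\beta_2(M)\neq0$.

Put $z_i=\sqrt{G_{ii}}$. For a unit 2-form $\omega$, it follows from \eqref{B2}, Lemma \ref{elem} and \eqref{sum} that
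\begin{align}\label{chain}
\<\B^{[2]}\omega,\omega\>&\geq8\kappa-\sum_{i\neq j}\lambda_i\lambda_j\sigma_{ij}\nonumber\\
&\geq8\kappa-\frac2{15}\sum_{i\neq j}G_{ij}-\frac13\sum_{i\neq j}\Big(\lambda_i\lambda_j-\frac2{15}\Big)_+z_iz_j\nonumber\\
&\geq8\kappa-\frac2{15}\sum_{i,j}G_{ij}\geq0 .
\end{align}
Hence $M^6$ carries a parallel unit 2-form $\omega$. Its numbers $\lambda_i$ are constant, and for this form all inequalities in \eqref{B2} and \eqref{chain} are equalities.

Consider a point where $\kappa>0$. Equality holds in \eqref{six} there. The $z_i$ do not all vanish, by the first line of \eqref{chain}. Lemma \ref{elem} thus gives $\lambda_i=1/\sqrt3$ and $z_1=z_2=z_3=z$. The other equalities give, for $i\neq j$,
$$
\sigma_{ij}=G_{ij}=\frac{z^2}3,\qquad 5z^2=60\kappa,\qquad2R_{ij}=D_{ij}+\frac{z^2}3 .
$$
Comparing the last equality with parts $(i)$ and $(iii)$ of Lemma \ref{four}, we find that $4k_i=G_{ii}=12\kappa$. In particular, $K_{12}=4\kappa$ and $\a_{11}=\a_{22}$.

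Since the $\lambda_i$ are equal, $\sqrt3\,\omega$ is the K\"ahler form of a parallel orthogonal complex structure $J$. In the normal form of $\omega$ we may therefore take $e_1$ to be any unit vector $X$, with $e_2=JX$. This shows that
$$
K(X\wedge JX)=4\Km\quad\text{and}\quad\a(JX,JX)=\a(X,X)
$$
wherever $\Km>0$. At the zeros of $\Km$ both equalities are trivial. By Schur's lemma for K\"ahler manifolds, $\Km$ is a positive constant. So $M^6$ is $\CP^3$ with constant holomorphic curvature $4\Km=\frac32(c+H^2)$.

The second fundamental form of $F$ is $J$-invariant as well. We now argue as in the four-dimensional case of \cite{V}. By a theorem of Ferus \cite[Theorem 4]{Fe}, an isometric immersion of the Fubini--Study $\CP^k$ into Euclidean space with $J$-invariant second fundamental form is congruent to the standard embedding. The image of $F$ is thus minimal in a sphere $\Sf^{14}(r)$ and spans the affine hull of that sphere. Hence $r^{-2}=c+H^2$ and $\Sf^{14}(r)\subset\Q_c^{6+m}$, which proves $(ii)$.\qed

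\section{Proof of Theorem \ref{thm3}}

Let $UM$ be the unit tangent bundle, endowed with the Liouville probability measure. Define $\Lambda>0$ by
$$
\Lambda^2=\int_{UM}\|\a_F(v,v)\|^2 ,
$$
where $\a_F$ is the second fundamental form of $F$. On each fiber, the average of $\|\a_F(v,v)\|^2$ equals $(\|\tr\a_F\|^2+2\|\a_F\|^2)/(n(n+2))$. Together with the Gauss equation, this gives a formula used by Petrunin \cite{Pe}:
\begin{equation}\label{avg}
\Lambda^2=\frac1{(n+2)\vol(M)}\int_M\big(3n(c+H^2)-2(n-1)\rho\big).
\end{equation}

The next proposition, with the maximum of $\|\a_F(v,v)\|$ in place of $\Lambda$, is the Euclidean case of a theorem of Mendes \cite{Me}.

\begin{proposition}\label{diam}
If $M^n$ is compact, there are points $x,y\in M^n$ such that $\|F(x)-F(y)\|\geq2/\Lambda$.
\end{proposition}

\begin{proof}
The geodesic flow $\Phi_\tau$ preserves the Liouville measure, so it acts unitarily on $L^2(UM;\mathbb C^N)$. Let $u\colon UM\to\R^N$ be the lift of $F$, and let $\nu$ be its spectral measure, so that
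$$
\<u\circ\Phi_\tau,u\>_{L^2}=\int_\R e^{i\tau\lambda}\,d\nu(\lambda).
$$
At $v\in UM$, the first two derivatives of $u$ along the flow are $F_*v$ and $\a_F(v,v)$. Therefore
$$
\int\lambda^2\,d\nu=1\quad\text{and}\quad\int\lambda^4\,d\nu=\Lambda^2 .
$$

For all real $y$ we have $|\cos(\pi y/2)|\leq|1-y^2|$. This is trivial for $y^2\geq2$, and otherwise it follows from the product formula
$$
\cos\frac{\pi y}2=\prod_{j\geq0}\Big(1-\frac{y^2}{(2j+1)^2}\Big).
$$
Equivalently, $\sin^2(\pi y/2)\geq2y^2-y^4$. Hence
$$
\|u\circ\Phi_{\pi/\Lambda}-u\|^2_{L^2}=4\int\sin^2\frac{\pi\lambda}{2\Lambda}\,d\nu\geq4\int\Big(\frac{2\lambda^2}{\Lambda^2}-\frac{\lambda^4}{\Lambda^4}\Big)d\nu=\frac4{\Lambda^2}.
$$
So the endpoints of some geodesic of length $\pi/\Lambda$ have the required property.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm3}.}
By the theorem of Grove and Shiohama \cite{GS}, a compact manifold with sectional curvature at least $\kappa_0>0$ and diameter greater than $\pi/(2\sqrt{\kappa_0})$ is homeomorphic to a sphere.

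In case $(i)$, take $\kappa_0=\min_M\Km$, which is positive because $c+H^2$ does not vanish identically. Since $\rho\geq\kappa_0$, formula \eqref{avg} gives
$$
\Lambda^2\leq\frac{\frac{18}5n-2(n-1)}{n+2}\,\kappa_0<\frac85\kappa_0<\frac{16}{\pi^2}\kappa_0 .
$$
By Proposition \ref{diam}, the diameter of $M^n$ is at least $2/\Lambda>\pi/(2\sqrt{\kappa_0})$.

In case $(ii)$, rescale so that $c=1$ and take $\kappa_0=\frac34$. From $\frac34+\frac32H^2\leq\rho\leq1+H^2$ we obtain $H^2\leq\frac12$ and
$$
3n(1+H^2)-2(n-1)\rho\leq\frac32(n+1)+3H^2\leq\frac32(n+2).
$$
Thus $\Lambda^2\leq\frac32$, and Proposition \ref{diam} provides points with $\<F(x),F(y)\>\leq-\frac13$. Their distance in $M^n$ is at least their distance in the unit sphere, hence at least
$$
\arccos\Big(-\frac13\Big)>\frac\pi2+\frac13>\frac\pi{\sqrt3}=\frac{\pi}{2\sqrt{\kappa_0}} .
$$
In both cases $M^n$ is homeomorphic to $\Sf^n$.\qed

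\subsection{Examples and the limits of the method}

Consider a compact convex hypersurface of $\R^{n+1}$ with principal curvatures $0<\lambda_1\leq\dots\leq\lambda_n$, so that $\Km\geq\lambda_1^2$. For $n\geq9$, it satisfies \eqref{*} whenever $\lambda_1+\dots+\lambda_n\leq(n+3)\lambda_1$ at every point, although it never satisfies \eqref{Vl}. In any dimension, it satisfies assumption $(i)$ of Theorem \ref{thm3} if all its principal curvatures lie in $[1,\sqrt{6/5}\,]$. Both classes contain a $C^2$-neighborhood of a round sphere, so neither theorem has an extrinsic rigidity counterpart.

The standard $\CP^3$ shows that the constant in Theorem \ref{thm2} is optimal. The Veronese embeddings show that the constant $\frac56$ in Theorem \ref{thm3} cannot be replaced, in all dimensions, by any number below $\frac12$. They also show that the bound $\frac12(c+H^2)$ of Theorem \ref{thm1} for $n=6$ cannot be lowered to $\frac37(c+H^2)$.

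Finally, for $c=0$ and $n\geq9$, condition \eqref{*} is the exact threshold for the Lawson--Simons inequality in degree three. To see this, let $a\geq1$, and let $\eta$ and $\xi_{ij}$, $1\leq i\leq3<j\leq n$, be orthonormal vectors. Define a symmetric bilinear form by
$$
\a_{ii}=a\eta,\qquad\a_{jj}=\eta,\qquad\a_{ij}=\sqrt{a-1}\,\xi_{ij},\qquad1\leq i\leq3<j\leq n,
$$
with all other components zero. The curvature operator given by the Gauss equation is diagonal, with eigenvalues $a^2$ and $1$. Hence $\Km=1$ and $nH=n-3+3a$, while
$$
\theta(\operatorname{span}\{e_1,e_2,e_3\})=3(n-3)(a-2).
$$
Equality holds in \eqref{*} for $a=2$, and $\theta$ takes positive values as soon as $a>2$. A weaker pointwise bound in Euclidean space would therefore require a different way of controlling the torsion of $H_2(M;\Z)$.

\end{document}
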